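\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\PC}{\mathrm{PC}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Exceptional Frequencies for Quasi-Periodic CMV Matrices]{Absolutely Continuous Spectrum for Small Quasi-Periodic CMV Matrices: The Sharp Measure of the Exceptional Frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Damanik, and Zhou proved pure absolute continuity for CMV matrices generated by $\lambda e^{2\pi i h}$, with $h$ analytic on $\T^d$, when $\lambda$ is small in terms of the Diophantine constants of the frequency. We show that the required smallness is governed by a weaker condition, which only restricts pairs of resonances. Consequently, the frequencies for which their conclusion fails have measure $O(\lambda^2\log(1/\lambda))$ if $d=2$ and $O(\lambda^{d/(d-1)})$ if $d\ge3$. For a prevalent set of $h$, these orders are attained for all small $\lambda$.
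\end{abstract}

\maketitle

\section{Introduction}

This paper studies the frequencies for which a CMV matrix with small analytic quasi-periodic Verblunsky coefficients fails to have purely absolutely continuous spectrum. We determine the order of their Lebesgue measure as the coupling tends to zero. Our general reference for CMV matrices and orthogonal polynomials on the unit circle is \cite{Si}.

Given $\{\alpha_n\}_{n\in\Z}\subset\D$, put $\rho_n=(1-|\alpha_n|^2)^{1/2}$ and let
$$
\Theta_n=\begin{pmatrix}\bar\alpha_n&\rho_n\\ \rho_n&-\alpha_n\end{pmatrix}
$$
act on $\ell^2(\{n,n+1\})$. The \emph{extended CMV matrix} is the unitary operator $\mathcal E=(\bigoplus_n\Theta_{2n})(\bigoplus_n\Theta_{2n+1})$. Setting $\alpha_{-1}=-1$ and restricting to $n\ge0$ gives the \emph{standard CMV matrix} $\mathcal C$. Its spectral measure $\mu$ at the site $0$ is the measure on $\partial\D$ with Verblunsky coefficients $\alpha_0,\alpha_1,\dots$.

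We take $\alpha_n=\alpha(x+n\omega)$, where $\alpha:\T^d\to\D$, $x\in\T^d=\R^d/\Z^d$, and $\omega\in[0,1]^d$. The entries of
$$
\Omega=(\omega,1)\in\R^{d+1}
$$
are assumed rationally independent whenever an operator is considered. We write $\mathcal E_x$, $\mathcal C_x$, $\mu_x$ for the resulting objects. The set $\Sigma=\sigma(\mathcal E_x)=\sigma_{\rm ess}(\mathcal C_x)$ does not depend on $x$, and the components of $\partial\D\setminus\Sigma$ are called gaps. The property of interest is the following.
\begin{itemize}
\item[(AC)] For every $x\in\T^d$, the spectrum of $\mathcal E_x$ is purely absolutely continuous, $\mu_x|_\Sigma$ is absolutely continuous, and no gap contains more than one eigenvalue of $\mathcal C_x$.
\end{itemize}
Analyticity is measured by the Banach algebra norm
$$
\|f\|_r=\sum_k\|\hat f(k)\|e^{r|k|},\qquad |k|=\sum_i|k_i|,
$$
and $\mathcal H_r$ is the space of real $h$ on $\T^d$ with $\|h\|_r<\infty$. As usual, $\omega\in\DC(\kappa,\tau)$ means that $\|k\cdot\omega\|_{\R/\Z}\ge\kappa|k|^{-\tau}$ for all $k\ne0$, and $\omega$ is \emph{Diophantine} if this holds for some $\kappa,\tau>0$.

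Answering a question of Simon, Li-Damanik-Zhou \cite[Theorem~1.1]{LDZ} proved (AC) for
\begin{equation}\label{e.model}
\alpha(x)=\lambda e^{2\pi ih(x)},\qquad h\in\mathcal H_r,
\end{equation}
when $\omega\in\DC(\kappa,\tau)$ and $\lambda$ is below a threshold that depends on $\kappa$ and $\tau$. In \cite[Remark~1.2(a)]{LDZ} they ask whether (AC) can fail for some frequencies at small coupling, and whether the cases $d=1$ and $d>1$ differ as they do for Schr\"odinger operators.

At a given coupling, a theorem of this type discards the complement of some $\DC(\kappa,\tau)$, which has measure at least $2\kappa$. So even a threshold linear in $\kappa$ would leave out a set of frequencies of measure of order $\lambda$. We show that the true exceptional set is much smaller.

For $0<\kappa\le1$ and $\tau>0$, we say that $\omega$ satisfies the \emph{pair condition} $\PC(\kappa,\tau)$ if
\begin{equation}\label{e.PC}
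|K'\cdot\Omega|+|K'|\,|K\cdot\Omega|\ge\frac{\kappa}{|K|^\tau}
\end{equation}
for all linearly independent $K,K'\in\Z^{d+1}$. Since $|K'|\ge1$, we have $\DC(\kappa,\tau)\subset\PC(\kappa,\tau)$.

\begin{Theorem}\label{t.ac}
For $r,\tau>0$ there is $c=c(r,\tau)>0$ such that, for every $d\ge1$, {\rm (AC)} holds whenever $\omega\in\PC(\kappa,\tau)$ is Diophantine and $\|\alpha\|_r\le c\kappa$.
\end{Theorem}

The Diophantine constants of $\omega$ play no role in this threshold. For the model \eqref{e.model}, let $\mathcal F(h,\lambda)$ be the set of $\omega\in[0,1]^d$ for which (AC) fails. Write $|\cdot|$ for outer Lebesgue measure, and put
$$
m_d(\lambda)=\begin{cases}\lambda^2\log(1/\lambda),&d=2,\\ \lambda^{d/(d-1)},&d\ge3.\end{cases}
$$

\begin{Theorem}\label{t.measure}
Let $d\ge2$ and $r>0$.
\begin{itemize}
\item[(a)] For every $H>0$ there is $C=C(d,r,H)$ such that for $0<\lambda\le1/4$,
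$$
\Big|\bigcup_{\|h\|_r\le H}\mathcal F(h,\lambda)\Big|\le C\,m_d(\lambda).
$$
\item[(b)] For every $h$ in a prevalent subset of $\mathcal H_r$ there is $c>0$ such that for all sufficiently small $\lambda>0$,
$$
|\mathcal F(h,\lambda)|\ge c\,m_d(\lambda).
$$
More precisely, for all $\omega$ in a Borel set of at least this measure, the Lyapunov exponent is positive on an open arc that meets $\Sigma$.
\end{itemize}
\end{Theorem}

A set is \emph{prevalent} if it contains a Borel set all of whose translates have full measure for one compactly supported probability measure. Prevalent sets are dense, and countable intersections of them are prevalent \cite{HSY}.

\begin{Remark}\label{r.main}
(a) For $d\ge2$, the pair condition implies that $\omega$ is Diophantine. Indeed, let $K=(k,l)$ with $k_a\neq0$, let $b\ne a$ be another index in $\{1,\dots,d\}$, and put $\epsilon=\kappa|K|^{-\tau}$. Dirichlet's theorem gives $K'=(qe_b,-p)$ with $q\ge1$, $|K'|\le5/\epsilon$, and $|K'\cdot\Omega|\le\epsilon/2$. Then \eqref{e.PC} yields $|K\cdot\Omega|\ge\epsilon^2/10$.

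(b) For $d=1$, every $\omega$ lies in $\PC(1,1)$, because $k(K'\cdot\Omega)-k'(K\cdot\Omega)$ is a non-zero integer. So Theorem~\ref{t.ac} also contains the non-perturbative result sketched in \cite[Appendix~B]{LDZ}. We do not treat Liouville frequencies.

(c) For \eqref{e.model}, Theorem~\ref{t.ac} gives the threshold $c\kappa/\|e^{2\pi ih}\|_r$. The threshold in \cite{LDZ} also depends on $h$, through condition (4.2) there. Appendix~\ref{a.h} shows that such a dependence is unavoidable.

(d) The lower bound cannot hold for all $h$: by (b), $\mathcal F(h,\lambda)$ is a null set for small $\lambda$ if $h$ depends on one variable only. We do not know whether $|\mathcal F(h,\lambda)|/m_d(\lambda)$ has a limit for typical $h$.
\end{Remark}

Here is the picture behind the exponents. At a single resonance $|K\cdot\Omega|=\delta\ll\lambda$, the operator behaves like a periodic one of period $1/\delta$, whose bands can be as narrow as $e^{-c\lambda/\delta}$. A second resonance $|K'\cdot\Omega|\lesssim\lambda$ perturbs these bands by about $e^{-c|K'|}$. The bands survive if $|K'|\delta\gg\lambda$, and this is what \eqref{e.PC} ensures. Typically the second resonance has $|K'|\approx\lambda^{-1/(d-1)}$, so the transition occurs at $\delta\approx\lambda^{d/(d-1)}$. The situation resembles the Arnold-Kozlov-Neishtadt conjecture \cite{AKN} in Hamiltonian mechanics, according to which simple resonances are mostly filled with invariant tori.

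Let us relate the results to earlier work. For Schr\"odinger operators, pure absolute continuity at small coupling goes back to Eliasson \cite{El}. Non-perturbative versions for $d=1$ are due to Bourgain-Jitomirskaya \cite{BJ} and Avila-Jitomirskaya \cite{AJ}, while Bourgain \cite{B} showed that there is none for $d=2$. Hou-Wang-Zhou \cite{HWZ} obtained some absolutely continuous spectrum for certain Liouville vectors in $\T^2$. Analyticity has been relaxed by Cai \cite{Cai} and Wang-You \cite{WY}. On the unitary side, the argument of \cite{LDZ} has been carried over to subcritical one-frequency models in \cite{CFLOZ,YLZ}. We are not aware of an earlier determination of the order of the exceptional set in either setting.

Our proofs draw on several known ideas. The use of Floquet theory inside a KAM step is due to Hou-You \cite{HY}, and the passage from cocycles to flows to You-Zhou \cite{YZ}. Homogeneity of the spectrum was derived from gap estimates in \cite{DGL,LYZZ}. The lower bound combines the complexification of Sorets-Spencer \cite{SS}, the avalanche principle of Goldstein-Schlag \cite{GS}, and a Wegner-type estimate for a random sampling function in the spirit of Chulaevsky-Sodin \cite{CS}. It yields an asymptotic formula for the Lyapunov exponent of the kind found by Fedotov-Klopp \cite{FK} for adiabatic Schr\"odinger operators.

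Section~\ref{s.pre} contains background material. Section~\ref{s.kam} carries out the KAM scheme under the pair condition, and Section~\ref{s.double} analyzes double resonances. Both theorems are proved in Section~\ref{s.proof}. Appendix~\ref{a.aux} contains three auxiliary estimates, and Appendix~\ref{a.h} justifies Remark~\ref{r.main}(c).

\section{Preliminaries}\label{s.pre}

\subsection{The Szeg\H{o} Cocycle}

Let $\gamma(z)$, $z\in\C$, be the Lyapunov exponent over $x\mapsto x+\omega$ of
$$
S_z(x)=\frac1{\sqrt{1-|\alpha(x)|^2}}\begin{pmatrix}z&-\overline{\alpha(x)}\\-\alpha(x)z&1\end{pmatrix},
$$
and let $\nu$ be the density of states measure, whose support is $\Sigma$. For $z=e^{i\zeta}$ with $\zeta$ real, $e^{-i\zeta/2}S_z$ takes values in $\mathrm{SU}(1,1)$. We identify this group with $\mathrm{SL}(2,\R)$ by a fixed unitary conjugation under which $\operatorname{diag}(i,-i)$ becomes $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ becomes diagonal. The following facts hold for any continuous $\alpha$.

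\begin{itemize}
\item[(F1)] A point $z\in\partial\D$ lies outside $\Sigma$ exactly when $S_z$ is uniformly hyperbolic \cite{DFLY}. Each gap contains at most one eigenvalue of $\mathcal C_x$; see \cite[Theorem~10.16.3]{Si} and \cite[Theorem~5.1]{LDZ}.
\item[(F2)] We have $0\le\gamma(z)=\mathrm{const}+\int\log|z-w|\,d\nu(w)$ \cite[Section~10.5]{Si}. In particular, $\gamma$ is harmonic on $\C\setminus\Sigma$, and $\nu$ has no atoms.
\item[(F3)] For $z$ in a gap, the unstable direction $\T^d\to\R\mathbb P^1$ has a degree $k\in\Z^d$, the \emph{label} of the gap. An arc joining gaps with labels $k,k'$ has $\nu$-measure $\pm(k-k')\cdot\omega$ modulo $1$. This is the relation between $\nu$ and the rotation number; see \cite{GJ} and \cite[Theorem~8.3.3]{Si}. In particular, distinct gaps have distinct labels.
\item[(F4)] For almost every $x$, the set $\{z\in\partial\D:\gamma(z)=0\}$ is an essential support of the absolutely continuous spectrum of $\mathcal C_x$ and of $\mathcal E_x$ \cite[Theorems~10.5.7 and~10.11.1]{Si}.
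\end{itemize}

\subsection{A Criterion for Absolute Continuity}

\begin{Lemma}\label{l.criterion}
Suppose that $\gamma=0$ on $\Sigma$, and that for every $z\in\Sigma$ we have $\limsup|\Sigma\cap I|/|I|>0$ as the arc $I$ centered at $z$ shrinks. Then {\rm (AC)} holds.
\end{Lemma}

\begin{proof}
By (F4), $\Sigma$ is an essential support of the absolutely continuous part of some $\mu_{x_0}$. By minimality, every $\mathcal E_x$ is a right limit of $\mathcal C_{x_0}$. Breuer-Ryckman-Zinchenko \cite[Theorems~1.4 and~1.5]{BRZ} proved that such right limits are reflectionless on $\Sigma$. That is, the Schur functions $f_\pm$ of the two half-lines at any site $n$ satisfy $zf_+=\overline{f_-}$ almost everywhere on $\Sigma$. Therefore the functions
$$
\frac{1+zf_+f_-}{1-zf_+f_-}\qquad\text{and}\qquad\frac{1+zf_+}{1-zf_+}+\frac{1+f_-}{1-f_-},
$$
which have positive real part in $\D$, have real boundary values almost everywhere on $\Sigma$. The first represents the spectral measure of $\mathcal E_x$ at the site $n$. For $n=0$, the second represents a measure that dominates $\mu_x$.

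By Poltoratski-Remling \cite[Theorem~1.1(a)]{PR}, transferred to the disk by a Cayley transform, the singular part of such a measure is carried by the points at which $\Sigma$ has Lebesgue density zero. No point of $\Sigma$ is of this kind. Together with (F1), this gives (AC).
\end{proof}

\subsection{Quasi-Periodic Linear Systems}

A map $G:\T^{d+1}\to\mathrm{sl}(2,\R)$ defines the system $\dot v=G(X+t\Omega)v$, with fundamental solution $\Phi^t_G(X)$. Let $\partial=\Omega\cdot\nabla$. Conjugation by $B:\T^{d+1}\to\mathrm{PSL}(2,\R)$ replaces $G$ by $(\partial B)B^{-1}+BGB^{-1}$. We say that $B$ has degree $K$ if it is homotopic to $e^{\pi(K\cdot X)J}$.

Fix a basis $W_0=J$, $W_1$, $W_{-1}=\overline{W_1}$ of $\mathrm{sl}(2,\C)$ with $[J,W_\iota]=2i\iota W_\iota$. If $A=\pi\vartheta J$, the derivation $D=\partial-\ad_A$ multiplies the mode $W_\iota e^{2\pi iK\cdot X}$ by $2\pi i(K\cdot\Omega-\iota\vartheta)$. We call $K\cdot\Omega-\iota\vartheta$ the \emph{divisor} of this mode.

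The next two lemmas are versions of results in \cite{YZ} and \cite{HY}. We include the proofs because we need estimates that are linear in the size of the perturbation. The constants $c_0$ and $C$ in them are absolute.

For each $(k,\iota)$, choose $l\in\Z$ so that $K=(k,l)$ has divisor $u\in[-\frac12,\frac12]$. Make the choice odd under $(k,\iota)\mapsto(-k,-\iota)$, and define a linear map by
$$
\mathcal I\big(W_\iota e^{2\pi ik\cdot x}\big)=\Big(\int_0^1e^{2\pi iut}dt\Big)^{-1}W_\iota e^{2\pi iK\cdot X}.
$$

\begin{Lemma}\label{l.embed}
Let $A=\pi\vartheta J$ with $|\vartheta|\le1$, and let $f:\T^d\to\mathrm{sl}(2,\R)$ satisfy $\|f\|_r\le c_0$. Then there is $F:\T^{d+1}\to\mathrm{sl}(2,\R)$ with $\Phi^1_{A+F}(x,0)=e^Ae^{f(x)}$ and
$$
\|F\|_{r/2}\le Ce^r\|f\|_r,\qquad\|F-\mathcal If\|_{r/2}\le Ce^r\|f\|_r^2.
$$
\end{Lemma}

\begin{proof}
Let $\mathcal X$ be the space of real $F$ whose modes $K=(k,l)$ satisfy $|K\cdot\Omega|\le2$, with norm $\sum\|\hat F(K)\|e^{r|k|}$. For these modes $|K|\le2|k|+2$, so $\|F\|_{r/2}\le e^r\|F\|_{\mathcal X}$. By the Dyson series,
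$$
\Psi(F)=\log\big(e^{-A}\Phi^1_{A+F}(\cdot,0)\big)
$$
is analytic and bounded in $\|\cdot\|_r$ on a ball of $\mathcal X$, with absolute radius and bound. Moreover, $\Psi(0)=0$ and
$$
\Psi'(0)F=\int_0^1e^{-tA}F(\cdot+t\omega,t)e^{tA}dt.
$$
Thus $\mathcal I$ is a right inverse of $\Psi'(0)$. It is bounded because $|\int_0^1e^{2\pi iut}dt|\ge2/\pi$ for $|u|\le\frac12$. Apply the inverse function theorem to $\Psi\circ\mathcal I$.
\end{proof}

\begin{Lemma}\label{l.normal}
Let $A\in\R J$ and $\eta,s>0$. Let $\Pi$ be the projection onto the modes with divisor in $[-\eta,\eta]$. If $\|F\|_s\le c_0\eta$, then there is a real $Y$ with $\|Y\|_s\le C\|F\|_s/\eta$ such that $e^Y$ conjugates $A+F$ to $A+F'$, where
$$
\Pi F'=F',\qquad\|F'-\Pi F\|_s\le C\|F\|_s^2/\eta.
$$
\end{Lemma}

\begin{proof}
For $Z\in\ker\Pi$, put $Y=D^{-1}Z\in\ker\Pi$, so that $\|Y\|_s\le C\|Z\|_s/\eta$. Since $D$ is a derivation,
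$$
F'=(De^Y)e^{-Y}+e^YFe^{-Y}=Z+F+\mathcal N(Z),
$$
where
$$
\mathcal N(Z)=\sum_{n\ge1}\Big(\frac{\ad_Y^nZ}{(n+1)!}+\frac{\ad_Y^nF}{n!}\Big).
$$
On the ball $\|Z\|_s\le2\|1-\Pi\|\,\|F\|_s$, the map $\mathcal N$ has size at most $C\|F\|_s^2/\eta$ and Lipschitz constant at most $C\|F\|_s/\eta$. So $Z=-(1-\Pi)(F+\mathcal N(Z))$ has a solution there if $c_0$ is small.
\end{proof}

\section{Almost Reducibility Across Simple Resonances}\label{s.kam}

The goal of this section is the following estimate.

\begin{Proposition}\label{p.heights}
Under the assumptions of Theorem~\ref{t.ac}, $\gamma=0$ on $\Sigma$. Moreover, for every $p>0$ there is a constant $C$, which may depend on $\omega$, such that $\gamma\le C(1+|k|)^{-p}$ on the gap with label $k$.
\end{Proposition}

Until the proof of the proposition, $C$ denotes absolute constants. We begin with a quantitative form of Floquet's theorem.

\begin{Lemma}\label{l.floquet}
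Let $\delta\ne0$ and $\Lambda\ge1$. Let $G:\T\to\mathrm{sl}(2,\R)$ be analytic with $\|G(\theta)\|\le\Lambda|\delta|$ for $|\Im\theta|\le y$. Then there are an analytic $P:\T\to\mathrm{PSL}(2,\R)$ and a constant $A'$ such that $\delta P'P^{-1}+PGP^{-1}=A'$ and
$$
\sup_{|\Im\theta|\le y}\|P(\theta)\|\le e^{C(1+y)\Lambda},\qquad\|A'\|\le|\delta|e^{C\Lambda},\qquad|\deg P|\le C\Lambda.
$$
If $G$ takes values in $\R J$, then $A'\in\R J$ and $P$ commutes with $J$.
\end{Lemma}

\begin{proof}
Solve $\delta\Phi'=G\Phi$ with $\Phi(0)=I$, so that $\|\Phi(\theta)\|\le e^{\Lambda|\theta|}$. Choose the sign for which $\pm\Phi(1)$ has non-negative trace. Then $\pm\Phi(1)=e^{U}$, where $U\in\mathrm{sl}(2,\R)$ has eigenvalues $\pm u$ with $u\in[0,\Lambda]\cup i[0,\pi/2]$. The formula
$$
e^{\theta U}=\cosh(\theta u)I+\frac{\sinh(\theta u)}uU
$$
gives $\|U\|\le\pi e^\Lambda$ and $\|e^{\theta U}\|\le(1+|\theta|\|U\|)e^{|\theta u|}$. Take $P=e^{\theta U}\Phi^{-1}$, which is $1$-periodic up to sign, and $A'=\delta U$. As $\theta$ runs through $[0,1]$, $\Phi$ turns any vector by at most $\Lambda$, and $e^{-\theta U}$ turns it by at most $\pi$. This bounds the degree. The last assertion is clear from the construction.
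\end{proof}

Let $\Gamma\ge4$ be a large absolute constant, to be fixed in Lemma~\ref{l.step}. For $j\ge0$ set
$$
s_j=\frac{\min\{r/2,1\}}{\Gamma^j},\quad L_j=2^jL_0,\quad N_j=\frac{\Gamma L_j}{s_j},\quad\epsilon_j=\kappa e^{-L_j},\quad\eta_j=\frac{\epsilon_j}{c_0}.
$$
We choose $L_0=L_0(r,\tau)\ge1$ so large that for all $j$,
\begin{equation}\label{e.L0}
4\eta_jN_j^{\tau+1}<\kappa,\qquad s_{j+1}^{-1}\le e^{L_j}.
\end{equation}
This choice does not depend on $\kappa$.

Let $\omega\in\PC(\kappa,\tau)$, and put $\mathcal R_j=\{K\in\Z^{d+1}:|K\cdot\Omega|\le2\eta_j\}$. If $\mathcal R_j$ contains a non-zero vector of length at most $N_j$, let $K_j^*$ be a shortest one and put
$$
\Lambda_j=\frac{2\eta_j}{|K_j^*\cdot\Omega|}\ge1.
$$
Otherwise put $K_j^*=0$ and $\Lambda_j=1$. The pair condition enters only through the implication
\begin{equation}\label{e.rankone}
K\in\mathcal R_j,\quad|K|\le N_j\Lambda_j\quad\Longrightarrow\quad K\in\Z K_j^*.
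\end{equation}
This is trivial if $K_j^*=0$. Otherwise $K_j^*$ is primitive, and
$$
|K\cdot\Omega|+|K|\,|K_j^*\cdot\Omega|\le4N_j\eta_j<\kappa|K_j^*|^{-\tau}
$$
by \eqref{e.L0}, so $K$ is parallel to $K_j^*$.

\begin{Lemma}\label{l.step}
Let $A\in\R J$ and $\|F\|_{s_j}\le\epsilon_j$. There is a conjugation $B$ with $|\deg B|\le CN_j\Lambda_j$ that takes $A+F$ to $A_++F_+$, where $A_+$ is constant and one of the following holds:
\begin{itemize}
\item[(i)] $A_+\in\R J$ and $\|F_+\|_{s_{j+1}}\le\epsilon_{j+1}$;
\item[(ii)] $A_+$ is symmetric and non-zero, and $\|F_+\|_{s_{j+1}}\le\|A_+\|/50$.
\end{itemize}
\end{Lemma}

\begin{proof}
We drop the index $j$, and write $s_+=s/\Gamma$, $\epsilon_+=\epsilon e^{-L}$, and $A=\pi\vartheta J$. Lemma~\ref{l.normal} conjugates the system to $A+F'$, where $\|F'\|_s\le C\eta$ and all divisors of $F'$ lie in $[-\eta,\eta]$.

\smallskip
\textbf{Rotation.} Suppose first that $|m\cdot\Omega-\vartheta|\le\eta$ for some $m\in\Z^{d+1}$ with $|m|\le N\Lambda$. Take a shortest such $m$ and conjugate by $e^{-\pi(m\cdot X)J}$. This replaces $A$ by a constant of norm at most $\pi\eta$. It moves each $W_{\pm1}$-mode $K$ of $F'$ to $K\mp m\in\mathcal R$, and $|K\mp m|\le2|K|$ by the minimality of $m$. So the system becomes $A^*+F^*$, where $A^*=0$, $\|F^*\|_{s/2}\le C\eta$, and all modes of $F^*$ lie in $\mathcal R$.

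If there is no such $m$, put $A^*=A$ and $F^*=F'$. Then all modes of $F^*$ with $|K|\le N\Lambda$ are $W_0$-modes and lie in $\mathcal R$.

In both cases we truncate at $|K|\le N\Lambda$. By \eqref{e.rankone},
$$
F^*(X)=G(K^*\cdot X)+E(X),\qquad\|E\|_{s/4}\le C\eta e^{-\Gamma L\Lambda/4}.
$$
Here $\|G(\theta)\|\le C\eta$ for $2\pi|\Im\theta|\le s|K^*|/2$, and $G$ takes values in $\R J$ in the second case.

\smallskip
\textbf{Floquet reduction.} If $K^*=0$, then $G$ is constant, and we put $P=I$ and $A'=G$. Otherwise apply Lemma~\ref{l.floquet} with $\delta=K^*\cdot\Omega$, with $C\Lambda$ in place of $\Lambda$, and with $2\pi y=2s_+|K^*|\le2L$. Expand $P$ in a Fourier series with half-integer frequencies. Using \eqref{e.L0}, we obtain
$$
\|P^{\pm1}(K^*\cdot X)\|_{s_+}\le Cs_+^{-1}e^{CL\Lambda}\le e^{C'L\Lambda},\qquad\|A'\|\le\eta e^{C\Lambda}.
$$
Since $P$ commutes with $A^*$, conjugation by $P(K^*\cdot X)$ gives $A^*+A'+PEP^{-1}$. In the second case $A^*+A'\in\R J$, and no further conjugation is needed.

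\smallskip
\textbf{The constant part.} In the first case, a constant rotation brings $A'$ to the form $\left(\begin{smallmatrix}0&b\\b'&0\end{smallmatrix}\right)$ with $|b'|\le|b|$. Conjugation by $\operatorname{diag}(t^{-1/2},t^{1/2})$ replaces $(b,b')$ by $(b/t,b't)$. Take the least $t\ge1$ for which $|b|/t\le\epsilon_+/2$ or $|b|/t=|b'|t$. Then $t\le1+2\|A'\|/\epsilon_+\le e^{CL\Lambda}$. The new constant has norm at most $\epsilon_+/2$, or lies in $\R J$, or is symmetric of norm greater than $\epsilon_+/2$.

In all cases, the conjugated remainder has $\|\cdot\|_{s_+}$-norm at most
$$
\epsilon_+\exp(CL\Lambda-\Gamma L\Lambda/4),
$$
with $C$ independent of $\Gamma$. Fix $\Gamma$ so that this is at most $\epsilon_+/100$. If the constant has norm at most $\epsilon_+/2$, absorb it into $F_+$ and take $A_+=0$. Now (i) or (ii) holds. Only $m$ and $P$ contribute to the degree, which gives the stated bound.
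\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.heights}]
Let $z=e^{i\zeta}$ with $|\zeta|\le\pi$. Write $e^{-i\zeta/2}S_z=e^{A}e^f$, where $A=\zeta J/2$ and $\|f\|_r\le C\|\alpha\|_r$. If $c(r,\tau)$ is small, Lemma~\ref{l.embed} realizes this cocycle as the time-one map of $A+F$ with $\|F\|_{s_0}\le\epsilon_0$. Apply Lemma~\ref{l.step} for $j=0,1,\dots$ until alternative (ii) occurs.

If step $j$ is reached, then $\gamma(z)\le\epsilon_j$, because the constant part generates rotations. So $\gamma(z)=0$ if the iteration never stops.

If it stops at step $j$, the final system preserves and expands a fixed cone. It is therefore uniformly hyperbolic, with an unstable direction of degree zero. By (F1), $z$ lies in a gap, and the label of this gap obeys
$$
|k|\le C\sum_{i\le j}N_i\Lambda_i.
$$
The numbers $\Lambda_i$ do not depend on $z$. Since $\omega$ is Diophantine, they equal $1$ for all large $i$. Hence $|k|\le C(\omega)N_j$. As $\epsilon_j=O(N_j^{-p})$ for every $p$, both claims follow.
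\end{proof}

\section{The Lyapunov Exponent at a Double Resonance}\label{s.double}

Throughout this section, $d\ge2$ and $\alpha$ is given by \eqref{e.model}.

\subsection{The Frequencies}

Let $\lambda_n=2^{-n}$, $\sigma\in\{\frac12,\frac13,\dots\}$, and $K_1=(e_1,0)$. For a frequency $\omega$, write
$$
\delta=K_1\cdot\Omega=\omega_1,\qquad\Lambda=\lambda_n/\delta.
$$
Let $\mathcal W_n(\sigma)$ be the set of $\omega\in[0,1]^d$ with rationally independent $\Omega$ such that:
\begin{itemize}
\item[(W1)] $\lambda_n^{-1/(2d)}\le\Lambda\le\lambda_n^{-1}$.
\item[(W2)] There is $K_2=(k,l)$ with $k\notin\Z e_1$, $|k|\le\sigma\Lambda$, and $\frac\delta{2000}\le K_2\cdot\Omega\le\frac\delta{1000}$.
\item[(W3)] Every $K$ with $|K\cdot\Omega|\le\lambda_n/\sigma$ and $|K|\le\Lambda/\sigma$ lies in $\R K_1+\R K_2$. If moreover $|K|\le1/\sigma$, then $K\in\Z K_1$.
\end{itemize}

\begin{Lemma}\label{l.W}
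For each $\sigma$ there is $c_\sigma>0$ such that $|\mathcal W_n(\sigma)|\ge c_\sigma m_d(\lambda_n)$ for all large $n$.
\end{Lemma}

\begin{proof}
Let $c_1=c_1(d)>0$ be small, and fix $\delta$ with
\begin{equation}\label{e.range}
\lambda_n^{-1/(2d)}\le\Lambda\le(c_1\sigma^d/\lambda_n)^{1/(d-1)}.
\end{equation}
Write $\omega=(\delta,\omega')$ and $R=\sigma\Lambda/2$. The set
$$
E=\bigcup_{0\le j\le R}\Big[j\delta+\frac\delta{2000},\,j\delta+\frac\delta{1000}\Big]\subset(0,\lambda_n]
$$
has $|E|\ge\sigma\lambda_n/4000$. For a primitive vector $Q=(k',l)\in\Z^{d-1}\times\Z$ with $R/2\le|k'|\le R$, let $U_Q$ be the set of $\omega'\in[0,1]^{d-1}$ with $k'\cdot\omega'+l\in E$. Let $U_Q'\subset U_Q$ be the subset on which every integer vector $(k'',l'')$ with
\begin{equation}\label{e.third}
|k''|\le\Lambda/\sigma,\qquad|k''\cdot\omega'+l''|\le2\lambda_n/\sigma
\end{equation}
is a multiple of $Q$. The sets $U'_Q$ are pairwise disjoint. On $U'_Q$, (W2) holds with $K_2=(-j,k',l)$. So does (W3), because the last $d$ coordinates of any $K$ as in (W3) satisfy \eqref{e.third}, and $R/2>1/\sigma$.

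We have $\sum_Q|U_Q|\ge cR^{d-1}|E|$. Indeed, for $d\ge3$ each primitive $k'$ contributes $|E|$. For $d=2$, each $k'=q>0$ contributes $|E|\varphi(q)/q$, where $\varphi$ is Euler's function.

It remains to bound $U_Q\setminus U_Q'$. Suppose that \eqref{e.third} holds at a point of $U_Q$, with $k''\in\R k'$. Choose $b$ with $k_b'\ne0$. Then the integer
$$
k_b'l''-k_b''l=k_b'(k''\cdot\omega'+l'')-k_b''(k'\cdot\omega'+l)
$$
has modulus at most $2\Lambda\lambda_n/\sigma<1$, so $(k'',l'')$ is a multiple of $Q$. If instead $k''\notin\R k'$, then $(k'\cdot\omega',k''\cdot\omega')$ is uniformly distributed on $\T^2$. Hence
$$
\sum_Q|U_Q\setminus U_Q'|\le CR^{d-1}|E|\,(\Lambda/\sigma)^{d-1}\lambda_n/\sigma\le Cc_1R^{d-1}|E|.
$$
For small $c_1$, the union of the $U_Q'$ therefore has measure at least $c_\sigma\Lambda^{d-1}\lambda_n$. Integrating over $\delta=\lambda_n/\Lambda$ gives the lower bound $c_\sigma\lambda_n^2\int\Lambda^{d-3}d\Lambda$, taken over the range \eqref{e.range}. This has order $m_d(\lambda_n)$.
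\end{proof}

\subsection{Separating the Local Eigenvalues}

Apply the unitary conjugation $\operatorname{diag}(1,e^{-2\pi ih(x-\omega)})$. It turns $S_z$ into
\begin{equation}\label{e.gauge}
\frac1{\sqrt{1-\lambda^2}}\begin{pmatrix}1&-\lambda\\-\lambda&1\end{pmatrix}\begin{pmatrix}z&0\\0&e^{-ig(x)}\end{pmatrix},\qquad g(x)=2\pi\big(h(x)-h(x-\omega)\big).
\end{equation}
So for $z=e^{i\zeta}$, the transfer matrices have the same norms as the iterates $\mathcal A^m(x)=\mathcal A(x+(m-1)\omega)\cdots\mathcal A(x)$ of
$$
\mathcal A(x)=P_\lambda\,e^{(\zeta+g(x))J/2}\in\mathrm{SL}(2,\R),
$$
where $P_\lambda=I+O(\lambda)$ is diagonal. Let $Z(x)$ be the set of $\zeta\in\R$ at which some entry of some $\mathcal A^m(x)$, $1\le m\le3/\delta$, vanishes.

For a standard basis vector $e$, the lifted angle of $\mathcal A^m(x)e$ is strictly increasing in each of the numbers $\zeta+g(x+j\omega)$, $0\le j<m$. It gains $m\pi$ when $\zeta$ gains $2\pi$. The points of $Z(x)$ are those where such an angle takes a prescribed value in $\frac\pi2\Z$, and in this way we regard them as functions of $g$ and $\lambda$. There are $O(\delta^{-2})$ of them modulo $2\pi$. Monotonicity has two consequences.
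\begin{itemize}
\item[(Z1)] If each $g(x+j\omega)$, $0\le j<3/\delta$, changes by an amount in $[t_1,t_2]$, then each point of $Z(x)$ changes by an amount in $[-t_2,-t_1]$.
\item[(Z2)] The points of $Z(x)$ are Lipschitz in $\lambda\le1/4$, with an absolute constant. This is because $P_\lambda^{-1}P_{\lambda'}$ moves directions by $O(|\lambda-\lambda'|)$.
\end{itemize}

\begin{Lemma}\label{l.mult}
If $\lambda\le1/4$, $\epsilon\le1$, and $\dist(\zeta,Z(x))\ge\epsilon$, then for $1\le j<m\le3/\delta$,
$$
\|\mathcal A^m(x)\|\ge\frac\epsilon{16}\,\|\mathcal A^{m-j}(x+j\omega)\|\,\|\mathcal A^j(x)\|.
$$
\end{Lemma}

\begin{proof}
Choose standard basis vectors $e,e'$ such that the lengths of $u=\mathcal A^j(x)e$ and $u'=\mathcal A^{m-j}(x+j\omega)^{-1}e'$ are at least $2^{-1/2}$ times the norms of the respective matrices. Up to sign, $\det(u,u')$ is an entry of $\mathcal A^m(x)$. As a function of $\zeta$, the angle from $u'$ to $u$ has derivative at least $1/4$, and it belongs to $\pi\Z$ only on $Z(x)$. So at the given $\zeta$, its sine has modulus at least $\epsilon/8$.
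\end{proof}

Call $\omega\in\mathcal W_n(\sigma)$ \emph{separating} for $h$ if for every $\lambda\in[\lambda_n,2\lambda_n]$ and every $\zeta\in\R$ there is $x\in\T^d$ with
\begin{equation}\label{e.sep}
x_1=0,\qquad\dist(\zeta,Z(x))\ge\epsilon:=e^{-3(r+1)\sigma\Lambda}.
\end{equation}

\begin{Lemma}\label{l.sep}
The following holds for a prevalent set of $h\in\mathcal H_r$. For every $\sigma$ and all large $n$, the separating frequencies occupy at least half of the measure of $\mathcal W_n(\sigma)$.
\end{Lemma}

\begin{proof}
Fix $h_0\in\mathcal H_r$ and $\sigma$, and let
$$
h=h_0+\sum_{k\ne0}e^{-(r+1)|k|}\Re\big(\chi_ke^{2\pi ik\cdot x}\big),
$$
where the $\chi_k$ are independent and uniform in $\D$. The law of the sum has compact support in $\mathcal H_r$. It suffices to show that for large $n$, each $\omega\in\mathcal W_n(\sigma)$ fails to be separating with probability at most $\lambda_n$. Fubini's theorem, Markov's inequality, and the Borel-Cantelli lemma then give the assertion almost surely.

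Take $k$ from (W2) and condition on all variables except $\chi_k$. This variable contributes $\Re(we^{2\pi ik\cdot x})$ to $g$, where $w$ is uniform in a disk of radius $b$, and
$$
c\,\delta\,e^{-(r+1)\sigma\Lambda}\le b\le\delta.
$$
Since $k\notin\Z e_1$, there are phases $x^{(0)},x^{(1)},x^{(2)}$ with first coordinate zero and $k\cdot x^{(i)}=i/4$. During $3/\delta$ steps, $k\cdot x$ moves by at most $3/1000$. So by (Z1), changing $w$ by $\Delta$ moves the points of $Z(x^{(0)})$, $Z(x^{(1)})$, $Z(x^{(2)})$ by
$$
-\Re\Delta,\qquad\Im\Delta,\qquad\Re\Delta,
$$
respectively, up to errors of at most $|\Delta|/50$.

Fix $\lambda$ and one point from each of the three sets. Suppose these points are within $4\epsilon$ of one another modulo $2\pi$, both at $w$ and at $w+\Delta$. Then
$$
|\Delta|\le2|\Re\Delta|+|\Re\Delta+\Im\Delta|\le16\epsilon+\tfrac2{25}|\Delta|,
$$
so $|\Delta|\le20\epsilon$. Such a coincidence therefore has probability at most $(20\epsilon/b)^2$.

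If $\omega$ is not separating, then by (Z2) a coincidence occurs for some $\lambda$ in a fixed net of $O(1/\epsilon)$ points, and for one of $O(\delta^{-6})$ triples. The total probability is at most
$$
C\delta^{-6}\epsilon/b^2\le C\delta^{-8}e^{-\sigma\Lambda}.
$$
By (W1), this is less than $\lambda_n$ for large $n$.
\end{proof}

\subsection{An Asymptotic Formula}

Define
\begin{equation}\label{e.M}
M(\theta)=\int_{\T^{d-1}}e^{2\pi ih(\theta,x')}dx',\qquad\mathcal S(\xi)=\int_0^1\sqrt{\big(|M(\theta)|^2-\xi^2\big)_+}\,d\theta.
\end{equation}

\begin{Proposition}\label{p.LE}
Let $h\in\mathcal H_r$ and $\varepsilon_*>0$. If $\sigma$ is small enough and then $n$ is large enough, we have
$$
\big|\gamma(e^{2i\lambda\xi})-\lambda\mathcal S(\xi)\big|\le\varepsilon_*\lambda
$$
for all separating $\omega\in\mathcal W_n(\sigma)$, all $\lambda\in[\lambda_n,2\lambda_n]$, and all $\xi\in[-1,1]$.
\end{Proposition}

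\begin{proof}
Constants may depend on $h$ and $r$. The symbol $o(\cdot)$ refers to the limit in which first $n\to\infty$ and then $\sigma\to0$, uniformly in $\omega,\lambda,\xi$. Put $z=e^{2i\lambda\xi}$ and $T=1/\delta$, so that $\Lambda\le\lambda T\le2\Lambda$.

\smallskip
\textbf{Step 1: Reduction to two angles.} In $\mathrm{su}(1,1)$ coordinates,
$$
f:=\log(e^{-i\lambda\xi}S_z)=\lambda\begin{pmatrix}i\xi&-e^{-2\pi ih}\\-e^{2\pi ih}&-i\xi\end{pmatrix}+O(\lambda^2)
$$
in the norm $\|\cdot\|_r$. Apply Lemma~\ref{l.embed} with $A=0$, and then Lemma~\ref{l.normal} with $s=r/2$ and $\eta=\lambda_n/\sigma$. Up to a conjugation of the form $I+O(\sigma)$, the cocycle is the time-one map of a system $F'$ with
$$
\Pi F'=F',\qquad\|F'-\Pi\mathcal If\|_{r/2}=o(\lambda).
$$
By (W3), the modes with $|K|\le1/\sigma$ that $\Pi$ retains are exactly the multiples of $K_1$. On these, the multiplier of $\mathcal I$ is $1+o(1)$. The modes with $|K|>1/\sigma$ contribute $O(\lambda e^{-r/(4\sigma)})$ to $\|\cdot\|_{r/4}$. Thus
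\begin{equation}\label{e.G0}
\|F'-\lambda G_0(X_1)\|_{r/4}=o(\lambda),\qquad G_0=\begin{pmatrix}i\xi&-\overline M\\-M&-i\xi\end{pmatrix}.
\end{equation}
The eigenvalues of $G_0$ are $\pm\sqrt{|M|^2-\xi^2}$.

Let $G$ be the truncation of $F'$ to $|K|\le\Lambda/\sigma$. By (W3), its modes lie in $\R K_1+\R K_2$. Also $\|F'-G\|_{r/4}\le C\lambda e^{-r\Lambda/(4\sigma)}$.

Choose $a\in\{2,\dots,d\}$ with $k_a\ne0$, where $k$ is from (W2), and put $y_1=r/(8\pi)$. Below, $X$ is real and $|y|\le y_1$. Gronwall's inequality gives
\begin{equation}\label{e.gronwall}
\|\Phi^{2T}_{F'}(X+iye_a)-\Phi^{2T}_G(X+iye_a)\|\le C\Lambda e^{C\Lambda-r\Lambda/(4\sigma)}\le1.
\end{equation}

\smallskip
\textbf{Step 2: The upper bound.} During time $T$, the coordinate $X_1$ goes once around the circle. Divide this time into $p$ nearly equal pieces. By \eqref{e.G0}, $F'/\lambda$ is within $O(1/p)+o(1)$ of one value of $G_0$ on each piece. Apply Lemma~\ref{l.adiabatic} to each piece, with time rescaled by $\lambda$. It shows that the sum of the logarithms of the norms of the $p$ transfer matrices is
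\begin{equation}\label{e.pieces}
\lambda T\big(\mathcal S(\xi)+O(\beta_p)+o(1)\big),\qquad\text{where }\beta_p\to0\text{ as }p\to\infty.
\end{equation}
The same holds for $G$. Since $p$ is arbitrary, there is $B$ with $\log B=\lambda T(\mathcal S(\xi)+o(1))$ and
\begin{equation}\label{e.upper}
\|\Phi^T_{F'}(X+iye_a)\|,\ \|\Phi^T_G(X+iye_a)\|\le B\qquad\text{for all }X,y.
\end{equation}
Put
$$
L(y)=\lim_{t\to\infty}\frac1t\int_{\T^{d+1}}\log\|\Phi^t_{F'}(X+iye_a)\|\,dX.
$$
This function is convex by subharmonicity, and $L(0)=\gamma(z)\ge0$. By \eqref{e.upper}, $L(y)\le\lambda(\mathcal S(\xi)+o(1))$. It remains to bound $L(0)$ from below when $\mathcal S(\xi)\ge\varepsilon_*$.

\smallskip
\textbf{Step 3: One real phase.} Take $x$ from \eqref{e.sep} with $\zeta=2\lambda\xi$, and let $X^0=(x,0)$. Divide $[0,\lfloor2T\rfloor]$ at integer times into $2p$ nearly equal pieces. On these pieces, the transfer matrices of $F'$ and of $\mathcal A$ have comparable norms. Apply Lemma~\ref{l.mult}, from left to right, at each of the $2p-1$ division points. Since $\log(16/\epsilon)=o(\Lambda)$ and $p$ is arbitrary, \eqref{e.pieces} and \eqref{e.gronwall} give
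$$
\|\Phi_G^{2T}(X^0)\|\ge B^2e^{-o(\Lambda)}.
$$

\smallskip
\textbf{Step 4: All phases on a complex torus.} The matrix function $u\mapsto B^{-2}\Phi_G^{2T}(X^0+ue_a)$ is $1$-periodic and holomorphic on $|\Im u|<y_1$. It is bounded by $1$, by \eqref{e.upper}. Apply Lemma~\ref{l.cartan} to its largest entry at $u=0$. This gives $y\in[0,y_1/2]$ with
$$
\|\Phi_G^{2T}(X^0+(u+iy)e_a)\|\ge B^2e^{-o(\Lambda)}\qquad\text{for all }u\in\R.
$$
Now let $X\in\R^{d+1}$ have $X_1=0$. Since $k_a\ne0$, there is $u\in\R$ for which $X-X^0-ue_a$ is orthogonal to both $K_1$ and $K_2$. Translation by such a vector leaves $G$ unchanged. Using \eqref{e.gronwall} again, we conclude that
$$
\|\Phi_{F'}^{2T}(X+iye_a)\|\ge B^2e^{-o(\Lambda)}\qquad\text{whenever }X_1\in\Z.
$$
Every orbit meets the section $X_1\in\Z$ and returns to it after time $T$. Since $B\ge e^{\varepsilon_*\Lambda/2}$, Lemma~\ref{l.AP} applies to the successive return matrices. It yields $L(y)\ge\lambda(\mathcal S(\xi)-o(1))$. By convexity and Step~2,
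$$
\gamma(z)=L(0)\ge2L(y)-L(2y)\ge\lambda\big(\mathcal S(\xi)-o(1)\big).\qedhere
$$
\end{proof}

\section{Proof of the Main Theorems}\label{s.proof}

\subsection{Absolutely Continuous Spectral Measures}

To use Proposition~\ref{p.heights}, we convert bounds on $\gamma$ in a gap into bounds on the length of the gap.

\begin{Lemma}\label{l.harnack}
Let $I$ be an arc of length at most $1$ centered at $z_0\in\Sigma$, and let $\mathcal G$ be a gap. Then, with an absolute constant $C$,
$$
\frac{|\mathcal G\cap I|}{|I|}\le\frac{C}{\nu(I)}\sup_{\mathcal G}\gamma.
$$
\end{Lemma}

\begin{proof}
Let $|I|=2t$. By (F2),
$$
\gamma((1+t)z_0)-\gamma(z_0)=\frac12\int\log\Big(1+t+\frac{t^2}{|z_0-w|^2}\Big)d\nu(w)\ge\frac{\log2}2\,\nu(I).
$$
The set $\mathcal G\cap I$ has at most two components. Let one of them have midpoint $z_1$ and length $2t'$. The function $\gamma\ge0$ is harmonic outside $\overline\D$ and in the disk of radius $t'/2$ about $z_1$. Harnack's inequality therefore gives
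$$
\gamma(z_1)\ge c\,\gamma\big((1+\tfrac{t'}4)z_1\big)\ge c'\frac{t'}t\,\gamma\big((1+t)z_1\big)\ge c''\frac{t'}t\,\gamma\big((1+t)z_0\big).
$$
The two estimates together prove the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.ac}]
Let $\omega\in\DC(\kappa',\tau')$, and let $I$ be a short arc centered at a point of $\Sigma$. Among the gaps that meet $I$, set aside one with a shortest label $k_0$. It covers at most half of $I$ once $\nu(I)<1$.

By (F3), the label $k$ of any other gap meeting $I$ satisfies
$$
\kappa'(2|k|)^{-\tau'}\le\|(k-k_0)\cdot\omega\|_{\R/\Z}\le\nu(I).
$$
Apply Proposition~\ref{p.heights} with $p=d+2\tau'$. It shows that the sum of $\sup_{\mathcal G}\gamma$ over these gaps is $O(\nu(I)^2)$. By Lemma~\ref{l.harnack}, they cover a fraction $O(\nu(I))$ of $I$. Since $\nu$ has no atoms, $|\Sigma\cap I|\ge|I|/3$ for all sufficiently short $I$. Lemma~\ref{l.criterion} now gives (AC).
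\end{proof}

\subsection{The Upper Bound}

\begin{Lemma}\label{l.PCmeasure}
If $d\ge2$ and $\kappa\le1/4$, then $|[0,1]^d\setminus\PC(\kappa,d+3)|\le C(d)\,m_d(\kappa)$.
\end{Lemma}

\begin{proof}
Fix $K=(k,l)$ and put $\epsilon=\kappa|K|^{-d-3}$. Suppose that \eqref{e.PC} fails for some $K'=(k',l')$ with $2^i\le|K'|<2^{i+1}$. Then $|K\cdot\Omega|<2^{-i}\epsilon$. In particular, $k\ne0$ and $|l|\le|k|$, so the largest coordinate $k_a$ of $k$ obeys $|K|\le2d|k_a|$.

Let $t$ be $k'_a/k_a$ rounded towards zero, and put $K''=(k'',l'')=K'-tK$. Since $|t|\le|K'|/|k_a|$,
$$
|K''\cdot\Omega|<\epsilon,\qquad|k_a''|<|k_a|,\qquad|K''|\le C2^i.
$$
If $k''\in\R k$, then $(k_aK''-k_a''K)\cdot\Omega$ is a non-zero integer of modulus at most $2|K|\epsilon<1$, which is impossible. Hence $(k\cdot\omega,k''\cdot\omega)$ is uniformly distributed on $\T^2$. There are at most $C|K|2^{i(d-1)}$ choices of $k''$. So the frequencies associated with $K$ have measure at most
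$$
C|K|\sum_{i\ge0}2^{-i}\epsilon\min\{1,2^{i(d-1)}\epsilon\}\le C|K|\,m_d(\epsilon)\le C|K|^{-d-2}m_d(\kappa).
$$
For the first inequality, split the sum at $2^i=\epsilon^{-1/(d-1)}$. The right-hand side is summable over $K\in\Z^{d+1}\setminus\{0\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.measure}(a)]
We may assume that $\lambda$ is small. If $\|h\|_r\le H$, then $\|\alpha\|_r\le\lambda e^{2\pi H}$. Put $\kappa=\lambda e^{2\pi H}/c(r,d+3)$. By Theorem~\ref{t.ac} and Remark~\ref{r.main}(a), $\mathcal F(h,\lambda)$ is disjoint from $\PC(\kappa,d+3)$. Now apply Lemma~\ref{l.PCmeasure}.
\end{proof}

\subsection{The Lower Bound}

\begin{proof}[Proof of Theorem~\ref{t.measure}(b)]
We first check that $|M|$ in \eqref{e.M} is non-constant for prevalent $h$. The function $q(h)=|M(0)|^2-|M(\frac12)|^2$ is continuous on $\mathcal H_r$ and real-analytic along lines. It does not vanish at $h=(1+\cos2\pi x_1)\cos2\pi x_2$. If $\{u_m\}$ is dense in $\mathcal H_r$, then
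$$
\{q=0\}=\bigcup_m\{h:q(h)=0,\ q(h+u_m)\ne0\}.
$$
The $m$-th set meets each line in the direction $u_m$ in a countable set. So its complement is prevalent, and hence so is $\{q\neq0\}$.

Fix $h$ with $|M|$ non-constant that satisfies the conclusion of Lemma~\ref{l.sep}. Choose $\xi_1$ with
$$
\xi_0:=\min|M|<\xi_1<\max|M|\le1.
$$
Then $\mathcal S\ge\mathcal S(\xi_1)>0$ on $[-\xi_1,\xi_1]$.

Next, $\mathcal S$ is not smooth at $\xi_0$. Indeed, $|M|^2-\xi_0^2$ vanishes to at least second order at some point, so $\int(|M|^2-\xi_0^2)^{-1/2}d\theta=\infty$. If $\xi_0>0$, it follows that $\mathcal S'(\xi)\to-\infty$ as $\xi\uparrow\xi_0$. If $\xi_0=0$, then $\mathcal S$ is even and $(\mathcal S(0)-\mathcal S(\xi))/\xi^2\to\infty$ as $\xi\to0$.

The non-negative harmonic functions $u$ on $\{\xi\in\C:|\xi|<\xi_1\}$ with $u(0)\le2$ form a compact family, and none of them equals $\mathcal S$ on $(-\xi_1,\xi_1)$. So there is $\varepsilon_*\in(0,\mathcal S(\xi_1))$ such that none of them is within $\varepsilon_*$ of $\mathcal S$ throughout that interval. Fix $\sigma$ for this $\varepsilon_*$ by Proposition~\ref{p.LE}.

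Given a small $\lambda$, choose $n$ with $\lambda\in[\lambda_n,2\lambda_n]$. By Lemmas~\ref{l.W} and~\ref{l.sep}, the separating $\omega\in\mathcal W_n(\sigma)$ form a set of measure at least $c\,m_d(\lambda)$. For each of them, Proposition~\ref{p.LE} shows that $\gamma>0$ on the arc
$$
I=\{e^{2i\lambda\xi}:-\xi_1<\xi<\xi_1\}.
$$
If $I$ did not meet $\Sigma$, then by (F2) the function $u(\xi)=\gamma(e^{2i\lambda\xi})/\lambda$ would belong to the family above. It would also be within $\varepsilon_*$ of $\mathcal S$, a contradiction. So the spectral projection of $\mathcal E_x$ onto $I$ is non-zero. By (F4), the spectrum in $I$ is purely singular for almost every $x$. Thus $\omega\in\mathcal F(h,\lambda)$.
\end{proof}

\appendix

\section{Three Auxiliary Estimates}\label{a.aux}

The statements below are standard. We record them in the form used in Section~\ref{s.double}.

\begin{Lemma}\label{l.adiabatic}
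For every $\beta>0$ there are $\beta',C>0$ with the following property. Let $U\in\mathrm{sl}(2,\C)$ have norm at most $2$ and eigenvalues $\pm u$ with $\Re u\ge0$. If $G(t)\in\mathrm{sl}(2,\C)$ and $\|G(t)-U\|\le\beta'$ on $[0,T]$, then the fundamental solution of $\dot v=Gv$ satisfies
$$
\big|\log\|\Phi(T)\|-T\Re u\big|\le\beta T+C.
$$
\end{Lemma}

\begin{proof}
Triangularize $U$ unitarily and rescale, so that its off-diagonal entry is at most $\beta/2$. The norm of this conjugation is bounded in terms of $\beta$, and Gronwall's inequality gives the upper bound. The lower bound is trivial if $\Re u\le\beta$, since $\det\Phi=1$. Otherwise, a conjugation bounded in terms of $\beta$ diagonalizes $U$. For small $\beta'$, the cone $|v_2|\le|v_1|$ is then invariant, and $|v_1|$ grows in it at a rate of at least $\Re u-\beta$.
\end{proof}

\begin{Lemma}\label{l.cartan}
Let $\phi$ be $1$-periodic and holomorphic on $|\Im u|<y_1$, with $|\phi|\le1$ and $|\phi(0)|\ge e^{-H}$. Then there is $y\in[0,y_1/2]$ such that $|\phi|\ge e^{-CH}$ on the line $\Im u=y$, where $C=C(y_1)$.
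\end{Lemma}

\begin{proof}
On the annulus $\{|\Im u|<y_1\}/\Z$, the function $-\log|\phi|$ is the sum of a non-negative harmonic function and of the Green functions with poles at the zeros of $\phi$. Each summand $v$ satisfies
$$
\int_0^{y_1/2}\max_{\Im u=y}v(u)\,dy\le Cv(0).
$$
If $v$ is harmonic on $|\Im u|<3y_1/4$, this is Harnack's inequality. Otherwise $v(0)\ge c$, and the logarithmic singularity is integrable. Sum these bounds and choose $y$ accordingly.
\end{proof}

\begin{Lemma}\label{l.AP}
Let $M_1,M_2,\ldots\in\mathrm{SL}(2,\C)$ satisfy $\|M_i\|\le B$ and $\|M_{i+1}M_i\|\ge\beta B^2$ for all $i$, where $\beta>0$ and $\beta^2B\ge8$. Then $\|M_m\cdots M_1\|\ge(\beta^2B/8)^m$.
\end{Lemma}

\begin{proof}
We have $\beta\le1$ and $s_i:=\|M_i\|\ge\beta B$. Write $M_i=s_iu_iv_i^*+E_i$, with unit vectors $u_i,v_i$ and $\|E_i\|=1/s_i$. Then $\beta B^2\le B^2|v_{i+1}^*u_i|+3/\beta$, so $|v_{i+1}^*u_i|\ge\beta/2$.

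Suppose that $|v_i^*w|\ge\beta|w|/4$. Then $M_iw=t(u_i+e)$ with $|t|\ge\beta^2B|w|/4$ and $|e|\le\beta/16$. Hence $|M_iw|\ge\beta^2B|w|/8$ and $|v_{i+1}^*M_iw|\ge\beta|M_iw|/4$. Start with $w=v_1$ and iterate.
\end{proof}

\section{The Dependence of the Threshold on $h$}\label{a.h}

Fix $\omega$ and any $\lambda\in(0,1)$. Choose $a$ with $\rho:=\sqrt{1-\lambda^2}<a<1$, and put $w=e^{2\pi ix_1}$ and $g(x)=2\Im\log(1-aw)$. With this $g$, the cocycle \eqref{e.gauge} multiplied by $w$ is
$$
\frac1\rho\begin{pmatrix}1&-\lambda\\-\lambda&1\end{pmatrix}\begin{pmatrix}zw&0\\0&\frac{w-a}{1-aw}\end{pmatrix}.
$$
This is holomorphic for $|w|\le1$ and has spectral radius $a/\rho$ at $w=0$. Herman's subharmonicity argument \cite{He} shows that its Lyapunov exponent is at least $\log(a/\rho)>0$ for every $z\in\partial\D$.

The Lyapunov exponent of analytic one-frequency cocycles over an irrational rotation is continuous \cite{AJS}. So positivity on all of $\partial\D$ persists when $g$ is replaced by a long Fourier partial sum. Since $g$ has mean zero, this partial sum equals $2\pi(h(x)-h(x-\omega))$ for a real trigonometric polynomial $h$. By (F4), (AC) fails for this $h$. Thus no positive threshold works for all $h\in\mathcal H_r$ at once.

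\end{document}
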